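\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\begin{center}
{\bf SHARP ASYMPTOTICS AND A TRANSITION AT THE SIXTH MOMENT}\\
\vspace{0.3cm}
{\bf FOR RANDOM WALK SURFACES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $N$-th absolute central moment of a periodic Brownian path is distributed
according to a scaling function $\Phi_N(x)$. We prove asymptotic formulae for
$\Phi_N$, amplitudes included, at both large and small $x$ and for every real
$N>1$. At large $x$ there is a continuous transition at $N=6$, and the formula
of McKane and Zia holds only below it. At $N=6$ the prefactor is $x^{-7/12}$
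instead of $x^{-2/3}$, and for $N>6$ the leading exponential changes. We also
find the crossover function. The main step is a proof that, for $N>6$, the
asymmetric extremal of the Poincar\'e--Wirtinger inequality is unique and
non-degenerate, up to symmetries.
\end{abstract}

\section{Introduction}

The roughness of a fluctuating interface can be measured by any moment of its
height about the mean level. For a one-dimensional interface under tension, the
standard model is a Brownian path $h_t$ of period $T$, with weight
$\exp(-\frac12\int_0^T\dot h_t^2\,dt)$. Writing a bar for the average over one
period, the absolute central moments of the path are
\begin{equation}
w^{(N)}=\overline{|h_t-\overline{h}\,|^N}.
\end{equation}
Let $\langle\cdots\rangle$ be the ensemble average. The ratio
$x=w^{(N)}/\langle w^{(N)}\rangle$ has a density $\Phi_N(x)$ which does not
depend on $T$. For $N=2$ it is
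\begin{equation}\label{phi2}
\Phi_2(x)=\frac{\pi^2}{3}\sum_{n\ge1}(-1)^{n-1}n^2e^{-\pi^2n^2x/6},
\end{equation}
a law found for interfaces in \cite{FORWZ}, and earlier in statistics
\cite{Wat}. For general $N\ge2$, McKane and Zia \cite{MZ} used formal
path-integral methods to obtain
\begin{align}
\ln\Phi_N(x)&=-\cS^0_Nx^{2/N}-\tfrac{N-2}{N}\ln x+O(1)&&(x\to\infty),
\label{MZlarge}\\
\ln\Phi_N(x)&=-\cK_Nx^{-2/N}-\tfrac{N+3}{N}\ln x+O(1)&&(x\to0).
\label{MZsmall}
\end{align}
Their constant $\cS_N^0$ comes from a classical path whose crest and trough
have the same shape.

The variational problem behind (\ref{MZlarge}) is that of the best constant in
a Poincar\'e--Wirtinger inequality \cite{DGS}. Its solution has the assumed
symmetry if and only if $N\le6$ \cite{BKN,Naz,GGR}; see \cite{NS} for a survey.
The closest rigorous work on the distribution is by Fatalov \cite{Fat}, who
gives sharp asymptotics of the upper tail probability for $0<N\le6$, with
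explicit constants for $N=1$ and $2$. (We know that paper only from its
abstract. We therefore cannot compare formulae at the end point $N=6$, where we
find that the Gaussian approximation breaks down.) To go beyond $N=6$ one must
know how many optimal paths there are and whether they are degenerate. To our
knowledge neither question has been answered. At small $x$, sharp results exist
for Brownian paths whose mean is not subtracted \cite{BM,Fat2}, but for the
present problem we know of none with $N\ne2$.

Our aim is to determine $\Phi_N$ up to a factor $1+o(1)$, in both limits and for
all $N>1$, with complete proofs. Section 2 sets up the problem. In section 3 we
find all the optimal paths. Section 4 treats large $x$ for $N\ne6$ and ends with
(\ref{large})--(\ref{Cclosed}). Section 5 treats $N=6$ and its neighbourhood,
the results being (\ref{cross}) and (\ref{six}). The small $x$ formula
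(\ref{small}) is proved in section 6, and section 7 contains some closing
remarks.

\section{Scaling form and convexity of the distribution}

By Brownian scaling we may take $T=1$. The deviation from the mean is then a
stationary Gaussian process $\chi_\tau$ on the circle of length one, with
variance $1/12$. Let $\|\cdot\|_N$ be the $L^N$ norm, and $\|\cdot\|$ the
maximum norm. We put
\begin{equation}
F(r)=\Prob(\|\chi\|_N\le r),\qquad r^N=m_Nx,\qquad
m_N=\frac{\Gamma(\frac{N+1}{2})}{6^{N/2}\sqrt\pi},
\end{equation}
so that $\Phi_N=dF/dx$. The sign $\sim$ will always mean that the ratio of the
two sides tends to one. Standard facts about Gaussian measures (log-concavity,
the Cameron--Martin formula, Fernique's theorem and the large deviation
principle) are taken from \cite{Bog}. We need three preliminary observations.

Firstly, asymptotic formulae for $F$ may be differentiated. Balls of $L^N$ are
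convex, so $\ln F$ is concave. Hence $F$ is absolutely continuous, and its right
derivative, which we take as the density, obeys
\[
\frac1h\ln\frac{F(r+h)}{F(r)}\le\frac{F'(r)}{F(r)}\le
\frac1h\ln\frac{F(r)}{F(r-h)} .
\]
Suppose that $1-F\sim Cz^ke^{-z}$ as $r\to\infty$ with $z\propto r^2$, or that
$F\sim Cz^ke^{-z}$ as $r\to0$ with $z\propto r^{-2}$. Choose $h=\delta/r$ in the
first case and $h=\delta r$ in the second. Taking the limit in $r$, and then
$\delta\to0$, gives in both cases
\begin{equation}\label{diff}
\Phi_N(x)\sim\frac{2C}{Nx}\,z^{k+1}e^{-z}.
\end{equation}

Secondly, for log-concave functions $f_n\ge0$ on the line,
\begin{equation}\label{llt}
\int e^{-\theta y}f_n(y)\,dy\to e^{\sigma^2\theta^2/2}
\ \text{ for all real }\theta
\quad\Longrightarrow\quad f_n(0)\to\frac1{\sqrt{2\pi\sigma^2}} .
\end{equation}
Indeed, the normalised $f_n$ converge weakly to a Gaussian, and log-concave
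densities with a continuous weak limit converge uniformly
\cite[Proposition 2]{CS}.

Thirdly, translations can be factored out exactly. The Cameron--Martin space
$H$ of $\chi$ consists of the periodic functions of zero mean with square
integrable derivative, and has scalar product $(u,v)=\int_0^1\dot u\dot v$. For
$u\in C^2$ we extend this to continuous $v$ by $(u,v)=-\int\ddot uv$. Consider
the unit vectors
\[
\phi=\frac{\cos2\pi\tau}{\sqrt2\,\pi},\qquad
\tilde\phi=\frac{\sin2\pi\tau}{\sqrt2\,\pi}.
\]
The amplitude of the first Fourier mode of $\chi$ has density $se^{-s^2/2}$,
$s>0$. The sum of the other modes is independent of the first and is
stationary. Translating each path until its first mode is a positive multiple
of $\phi$, we obtain
\begin{equation}\label{gauge}
1-F(r)=\sqrt{2\pi}\,\big\langle(\phi,\chi^0)_+\,
\mathbf 1\{\|\chi^0\|_N>r\}\big\rangle,\qquad
\chi^0=\chi-(\tilde\phi,\chi)\tilde\phi ,
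\end{equation}
where $y_+=\max(y,0)$.

\section{The optimal paths}

Large values of $x$ are governed by
\begin{equation}\label{var}
\Lambda_N=\min_{u\in H,\ u\neq0}\ (u,u)/\|u\|_N^2 .
\end{equation}
The minimum is attained, because balls of $H$ are compact in the maximum norm.
A minimiser $X$ with $(X,X)=1$ satisfies
\begin{equation}\label{EL}
(X,v)=\Lambda_N^{N/2}\int_0^1|X|^{N-2}Xv\,d\tau\qquad(v\in H).
\end{equation}
We begin by reducing this to a problem in one variable, as in \cite{DGS,BKN}.

By (\ref{EL}), $\ddot X+\Lambda_N^{N/2}|X|^{N-2}X$ is constant. Thus $\dot X^2$
is a strictly concave function of $X$. It vanishes at the extremes of $X$, and
so is positive at $X=0$. After rescaling height and time, $X$ becomes a solution
of
\begin{equation}\label{ode}
\dot U^2=E+cU-|U|^N,\qquad 2\ddot U=c-N|U|^{N-2}U,
\end{equation}
with $E=1$. The constant $c$ is the Lagrange multiplier for the condition of
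zero mean. The path used in \cite{MZ} is the one with $c=0$.

For $E>0$ and any $c$, let $U(t;E,c)$ be the solution which starts from its
maximum at $t=0$. It falls to its minimum at a time $\ell$ and has period
$2\ell$. Define
\begin{equation}\label{J}
J(c)=\int(1+cy-|y|^N)_+^{1/2}\,dy
\end{equation}
and
\begin{equation}\label{A}
A(E,c)=\int(E+cy-|y|^N)_+^{1/2}\,dy
=E^{\frac{N+2}{2N}}J\big(cE^{-\frac{N-1}{N}}\big).
\end{equation}
With subscripts $E$ and $c$ on $A$, $U$ and $\ell$ denoting derivatives, we have
\begin{equation}\label{action}
\int_0^\ell\dot U^2dt=A,\qquad\ell=2A_E,\qquad\int_0^\ell U\,dt=2A_c .
\end{equation}
The function $J$ is even in $c$. It is also smooth in $(N,c)$: split the
integral at $0$ and put $y=y_0t$ in each part, where $y_0$ is the turning point,
so that the radicand becomes $(1-t)+|y_0|^N(t-t^N)$.

Now set $E=1$ and $\mu=\overline U=2J'(c)/\ell$. Average the two equations
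(\ref{ode}), and also the second multiplied by $U$. This gives
\begin{equation}\label{virial}
\overline{\dot U^2}=\frac J\ell=\frac{N+(N-1)c\mu}{N+2},\qquad
\overline{|U|^N}=\frac{2+3c\mu}{N+2},\qquad N\,\overline{|U|^{N-2}U}=c .
\end{equation}
Let $X^c$ be the unit vector of $H$ in the direction of $U(2\ell\tau)-\mu$. The
path $U$ has zero mean exactly when $J'(c)=0$. In that case $\ell=(N+2)J/N$, and
the quotient (\ref{var}) for $X^c$ equals
\begin{equation}\label{Lam}
\Lambda(c)\equiv\frac{4(N+2)}{N}\Big(\frac{N+2}{2}\Big)^{2/N}J(c)^2 .
\end{equation}
Running through $k$ periods multiplies the quotient by $k^2$. The minimisers are
therefore the translates of those $X^c$ for which $c$ is a lowest critical point
of $J$.

The Taylor coefficients of $J$ follow from the identity
$\partial_c^kA=\partial_E^k\int y^k(E+cy-|y|^N)_+^{1/2}dy$. For even $k$,
\begin{equation}\label{taylor}
J^{(k)}(0)=\frac{\sqrt\pi}{N}\,
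\frac{\Gamma(\frac{k+1}{N})}{\Gamma(\frac{k+1}{N}+\frac32-k)} .
\end{equation}
In terms of the beta functions $B_k=B(k/N,1/2)$,
\begin{equation}\label{J02}
J(0)=\frac{2B_1}{N+2},\qquad J''(0)=\frac{6-N}{2N^2}\,B_3 .
\end{equation}
For $1<N\le6$ it is known that $J'(c)>0$ for all $c>0$ \cite{Naz,GGR}. In this
range we put $c_*=0$.

For the rest of this section let $N>6$. We shall prove that $J'$ has just one
positive zero, and that this zero is simple. The idea is to recognise $J'$,
through its Mellin transform, as the derivative of a unimodal density.

We have $2J'(c)=\int y(1+cy-|y|^N)^{-1/2}dy$, the integral being over the range
where the radicand is positive. Take $0<s<s_1\equiv(N-4)/(2N-2)$, and write
$\sigma=(2-s)/N$. In each of the regions $0<y<1$, $y>1$ and $y<0$ the integrand
has one sign, so we may integrate over $c$ first. The three regions give, in
that order,
\begin{align*}
2N\int_0^\infty c^{s-1}J'(c)\,dc={}&B(s,\tfrac12-s)B(\sigma,s+\tfrac12)
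+B(\tfrac12,\tfrac12-s)B(\tfrac12-s-\sigma,s+\tfrac12)\\
&-B(s,\tfrac12)B(\sigma,s+\tfrac12).
\end{align*}
By the reflection formula, the right-hand side is
\[
\frac{\Gamma(s)\Gamma(\sigma)\Gamma(\frac12-s-\sigma)}{\sqrt\pi}
\left[\frac{\cos\pi(s+\sigma)}{\cos\pi s}
+\frac{\sin\pi s\,\sin\pi\sigma}{\cos\pi s}-\cos\pi(s+\sigma)\right].
\]
The bracket is
$\cos\pi\sigma-\cos\pi(s+\sigma)=2\sin(\pi s/2)\sin\pi(\sigma+s/2)$. Using the
duplication formula as well, we find
\begin{equation}\label{mellin}
\int_0^\infty c^{s-1}J'(c)\,dc=\frac{\pi2^{s-1}}{N}\,
\frac{\Gamma(\frac{1+s}2)\,\Gamma(\sigma)\,\Gamma(\frac12-s-\sigma)}
{\Gamma(1-\frac s2)\,\Gamma(\sigma+\frac s2)\,\Gamma(1-\sigma-\frac s2)} .
\end{equation}
Since $J'(c)=O(c)$ at the origin, the integral converges absolutely for
$-1<\mathrm{Re}\,s<s_1$, and (\ref{mellin}) holds throughout that strip.

Put $a=2/(N-2)$ and $b=\frac12-\frac1N$. Both lie in $(0,\frac12)$, the first
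because $N>6$. With $s=-2a+\zeta$ and $c=e^y$, equation (\ref{mellin}) reads
\begin{equation}\label{factor}
\int e^{\zeta y}\,e^{-2ay}J'(e^y)\,dy
=C\,\zeta\,\Gamma(a-\zeta/N)\,\Psi(\zeta),
\end{equation}
where $C>0$ and
\[
\Psi(\zeta)=2^\zeta\,\frac{\Gamma(\frac12-a+\frac\zeta2)}{\Gamma(1+b\zeta)}\;
\frac{\Gamma(\frac12+a-(\frac12+b)\zeta)}
{\Gamma(1+a-\frac\zeta2)\,\Gamma(1-b\zeta)} .
\]
For imaginary $\zeta$ and $\alpha,\beta>0$, Malmst\'en's formula states that
\[
\ln\frac{\Gamma(\alpha-\beta\zeta)}{\Gamma(\alpha)}
=-\beta\zeta\frac{\Gamma'(\alpha)}{\Gamma(\alpha)}
+\int_0^\infty(e^{\zeta y}-1-\zeta y)\,\nu_\alpha(y/\beta)\,\frac{dy}y,
\qquad\nu_\alpha(y)=\frac{e^{-\alpha y}}{1-e^{-y}} .
\]
Hence $\Psi(\zeta)/\Psi(0)$ has the L\'evy--Khintchine form. Its L\'evy density
is $k_\pm(|y|)/|y|$ on the positive and negative half lines, where
\begin{align*}
k_-(y)&=\nu_{1/2-a}(2y)-\nu_1(y/b),\\
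k_+(y)&=\nu_{1/2+a}\big(y/(\tfrac12+b)\big)-\nu_{1+a}(2y)-\nu_1(y/b).
\end{align*}

Both of these functions decrease. To see this, note that
$\nu_\alpha-\nu_1=(e^{(1-\alpha)y}-1)/(e^y-1)$ decreases if $0<\alpha<1$ and
increases if $\alpha>1$. Also
\[
-y^2\frac{d}{dy}\nu_1(y/\beta)=\beta S(y/\beta),\qquad
S(y)=\Big(\frac{y/2}{\sinh(y/2)}\Big)^2,
\]
and $S$ is decreasing. It follows that
\begin{align*}
-y^2k_-'(y)&\ge\tfrac12S(2y)-bS(y/b)>0,\\
-y^2k_+'(y)&\ge(\tfrac12+b)\,S\big(y/(\tfrac12+b)\big)-\tfrac12S(2y)-bS(y/b)>0 .
\end{align*}
The $k_\pm$ vanish at infinity, so they are positive, and they are $O(1/y)$ at
the origin. Thus $\Psi(\zeta)/\Psi(0)=\int e^{\zeta y}q(y)\,dy$ for an
infinitely divisible law $q$. By Stirling's formula $\Psi$ decays exponentially
along the imaginary axis, so $q$ is a smooth density with bounded derivatives.

Yamazato's theorem \cite{Yam} states that an infinitely divisible law with
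non-increasing $k_\pm$ (a law of class $L$) is unimodal. So there is a $y_1$
such that $q'\ge0$ to the left of $y_1$ and $q'\le0$ to the right.

The remaining gamma function in (\ref{factor}) makes the unimodality strict, by
an argument of the kind used in \cite{Ibr}. It is the transform of
$\kappa(y)=N\exp(-Nay-e^{-Ny})$, and $\kappa'/\kappa$ is strictly decreasing.
Let $p=q*\kappa$. At any zero $y$ of $p'$,
\[
p''(y)=\int q'(y')\,\kappa(y-y')
\left[\frac{\kappa'}{\kappa}(y-y')-\frac{\kappa'}{\kappa}(y-y_1)\right]dy'<0,
\]
because the bracket is negative for $y'<y_1$ and positive for $y'>y_1$. Every
critical point of $p$ is therefore a non-degenerate maximum. As $p$ is positive
and vanishes at infinity, it has exactly one. Finally, Fourier inversion of
(\ref{factor}) shows that $e^{-2ay}J'(e^y)$ is a positive multiple of $-p'(y)$.
We have proved that for each $N>6$ there is a $c_*>0$ with
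\begin{equation}\label{unique}
J'<0\ \text{ on }(0,c_*),\qquad J'>0\ \text{ on }(c_*,\infty),\qquad
J''(c_*)>0 .
\end{equation}

In all cases, then, $\Lambda_N=\Lambda(c_*)=\min_c\Lambda(c)$. Up to translation
there is one normalised optimal path when $N\le6$. When $N>6$ there are exactly
two, $X^{\pm c_*}$, and they are exchanged by turning the surface upside down.

\section{The scaling function for large $x$}

Fix $N\ne6$. We apply Laplace's method (see \cite{PF} for the general theory)
to (\ref{gauge}), giving the estimates directly. Let $X$ be one of the paths
$X^{\pm c_*}$. It is even, and decreasing on $[0,\frac12]$, so that
\[
(\tilde\phi,X)=0,\qquad\rho\equiv(\phi,X)>0 .
\]
No other translate $u$ of $X$ has both $(\tilde\phi,u)=0$ and $(\phi,u)\ge0$.

Consider the closed set of paths $u$ with these two properties and with
$\|u\|_N\ge1$. Remove from it the open balls of radius $\delta$, in the maximum
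norm, about $\Lambda_N^{1/2}X^{\pm c_*}$. By compactness, the minimum of $(u,u)$
on what remains is strictly larger than $\Lambda_N$. The large deviation upper
bound, with H\"older's inequality for the factor $(\phi,\chi^0)_+$, then shows
that the corresponding part of (\ref{gauge}) is exponentially small compared
with $e^{-\Lambda_Nr^2/2}$. It is enough to study one ball,
\begin{equation}\label{ball}
\|\chi^0/r-\Lambda_N^{1/2}X\|<\delta .
\end{equation}

For continuous $v$ of zero mean with $(X,v)=0$, equation (\ref{EL}) and Taylor's
theorem give
\begin{equation}\label{Q}
\Lambda_N\|X+v\|_N^2=1+Q(v)+o(\|v\|^2),\qquad
Q(v)=(N-1)\Lambda_N^{N/2}\int_0^1|X|^{N-2}v^2 .
\end{equation}
This holds for $1<N<2$ too, by dominated convergence. In that range the first
order remainder of $|X+v|^N$ is bounded by a multiple of $|X|^{N-2}v^2$, and
$|X|^{N-2}$ is integrable because the zeros of $X$ are simple.

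Write $\chi^0=sX+\eta$, where $s=(X,\chi^0)$ is a standard Gaussian variable
independent of $\eta$. Given $\epsilon>0$, we can choose $\delta$ so that, in
the ball (\ref{ball}), $s>0$ and
\[
\big|\Lambda_N\|\chi^0\|_N^2-s^2-Q(\eta)\big|\le\epsilon\|\eta\|^2,\qquad
\big|(\phi,\chi^0)-\rho s\big|\le\epsilon\rho s .
\]
On integrating $se^{-s^2/2}$, we see that the ball contributes at most
\begin{equation}\label{upper}
(1+\epsilon)\,\rho\,e^{-\Lambda_Nr^2/2}
\big\langle e^{[Q(\eta)+\epsilon\|\eta\|^2]/2}\big\rangle
\end{equation}
to (\ref{gauge}). For a lower bound, keep only the paths with $s>0$,
$\|\eta\|\le R$ and
$0<s^2+Q(\eta)-\epsilon\|\eta\|^2-\Lambda_Nr^2<r$. These lie in the ball when
$r$ is large. Letting $r\to\infty$ and then $R\to\infty$ gives (\ref{upper})
with $-\epsilon$ in place of $\epsilon$.

Define an operator $K$ on $H$ by $(v,Kv)=Q(v)$. It is non-negative, with finite
trace $\langle Q(\chi)\rangle$. Let $H_1$ be the subspace orthogonal to $X$ and
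$\tilde\phi$, and let $D$ be the determinant of the form $1-K$ on $H_1$. Since
$X$ is a minimiser, (\ref{Q}) shows that $K\le1$ on $H_1$. We show below that
$D\ne0$, so the largest eigenvalue on $H_1$ is less than one. Then
$e^{Q(\eta)/2}$ has mean $D^{-1/2}$ and a finite moment of some order above one.
H\"older's inequality and Fernique's theorem allow us to let $\epsilon\to0$ in
(\ref{upper}). Each ball thus contributes
\begin{equation}\label{one}
\rho\,D^{-1/2}e^{-\Lambda_Nr^2/2}\,(1+o(1)).
\end{equation}

We now compute $D$. It is a product $D_oD_e$ of factors from the odd and the
even functions. In the time variable of (\ref{ode}), these are the functions on
$[0,\ell]$ which vanish at both ends, and those with free ends and zero mean,
respectively. The form $1-K$ is that of
\[
\cM=-\frac{d^2}{dt^2}-\tfrac12N(N-1)|U|^{N-2},
\]
measured relative to $\int_0^\ell\dot v^2$. We put
$\Delta=-\ddot U(0)\ddot U(\ell)>0$.

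Two standard formulae are needed. Let $f_\omega$ and $g_\omega$ be annihilated
by $\cM+\omega$, with $f_\omega(0)=\dot g_\omega(0)=0$ and
$\dot f_\omega(0)=g_\omega(0)=1$. The first formula \cite{GY,KM} is
\begin{equation}\label{GY}
\det\frac{\cM+\omega}{-d^2/dt^2}=\frac{f_\omega(\ell)}\ell,\qquad
\det\frac{\cM+\omega}{-d^2/dt^2+\omega}
=\frac{\dot g_\omega(\ell)}{\sqrt\omega\sinh(\sqrt\omega\,\ell)},
\end{equation}
for fixed and free ends respectively. It extends by continuity to all
integrable potentials. The second is Cramer's rule: restricting an invertible
form $1-K$ to the vectors orthogonal to a unit vector $n$ multiplies its
determinant by $(n,(1-K)^{-1}n)$. We apply both with small $\omega>0$ and then
let $\omega\to0$.

In the odd sector, $n$ is the multiple of $\sin(\pi t/\ell)$ with
$\int_0^\ell\dot n^2=1$. Hence
\[
D_o=\lim_{\omega\to0}\frac{f_\omega(\ell)}{\ell}
\int_0^\ell\ddot n\,(\cM+\omega)^{-1}\ddot n\,dt .
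\]
The zero mode is $f_0=\dot U/\ddot U(0)$, so the integral is asymptotic to
$(\int\ddot n\dot U)^2/(\omega\int\dot U^2)$. The Wronskian identity
$\dot f_0(\ell)f_\omega(\ell)=-\omega\int f_0f_\omega$ gives
$f_\omega(\ell)\sim\omega\int\dot U^2/\Delta$. By the definition of $\rho$,
$(\int\ddot n\dot U)^2=(\pi/\ell)^2\rho^2J$. Therefore
\begin{equation}\label{Do}
D_o=\frac{\pi^2\rho^2J}{\ell^3\Delta}.
\end{equation}

In the even sector, (\ref{EL}) says that $KX=(N-1)X$. The determinant over all
even functions of zero mean is therefore $(2-N)D_e$. In the scalar product
$\int(\dot u\dot v+\omega uv)$, zero mean is orthogonality to the constant
$n=(\omega\ell)^{-1/2}$, and Cramer's factor is
$(\omega/\ell)\int(\cM+\omega)^{-1}1$. Let $(\cM+\omega)p_\omega=1$ with
$\dot p_\omega(0)=0$. Then
$(\cM+\omega)^{-1}1=p_\omega-g_\omega\dot p_\omega(\ell)/\dot g_\omega(\ell)$,
and (\ref{GY}) yields
\begin{equation}\label{De1}
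(2-N)D_e=\frac1{\ell^2}
\left[\dot g_0(\ell)\int_0^\ell p_0-\dot p_0(\ell)\int_0^\ell g_0\right].
\end{equation}
Differentiating (\ref{ode}) shows that $g_0=-2\ddot U(0)U_E$, and that we may
take $p_0=-2U_c$. This is legitimate for all $N>1$: the first equation in
(\ref{ode}) shows that $U$ and $\dot U$ are $C^1$ in $(t,E,c)$ near the zero of
$U$, and the second shows it elsewhere. Next, differentiate $\dot U(\ell)=0$ and
(\ref{action}). For $i=E,c$ we obtain
\begin{equation}\label{ends}
\dot U_i(\ell)=-2\ddot U(\ell)A_{Ei},\qquad
\int_0^\ell U_i\,dt=2A_{ci}-2U(\ell)A_{Ei}.
\end{equation}
The bracket in (\ref{De1}) is thus $16\Delta(A_{EE}A_{cc}-A_{Ec}^2)$. (Hessians
of the action play a similar role in the stability theory of periodic waves
\cite{BJ}.) At $E=1$ and $J'(c)=0$, equation (\ref{A}) gives
\[
A_{EE}A_{cc}-A_{Ec}^2=\frac{(N+2)(2-N)}{4N^2}\,JJ'' .
\]
Using $\ell=(N+2)J/N$, we arrive at
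\begin{equation}\label{De}
D_e=\frac{4\Delta J''}{N\ell},\qquad
D=\frac{4\pi^2\rho^2JJ''}{N\ell^4}.
\end{equation}
For $N=2$, where we cannot divide by $2-N$, one has directly
$D_e=\prod_{k\ge2}(1-k^{-2})=\frac12$, and this agrees with (\ref{De}).

By (\ref{J02}) and (\ref{unique}), $D>0$ for every $N\ne6$, as was required.
The overlap $\rho$ cancels from (\ref{one}), leaving
$1-F\sim C_Ne^{-\Lambda_Nr^2/2}$ with $C_N$ as below. Applying (\ref{diff}), we
obtain our first main result. For every $N>1$ other than $6$,
\begin{equation}\label{large}
\boxed{\ \Phi_N(x)\sim\frac2N\,C_N\,\cS_N\,x^{-(N-2)/N}
\exp\big(-\cS_Nx^{2/N}\big)\qquad(x\to\infty).\ }
\end{equation}
The constants are
\begin{align}
\cS_N&=\frac{N+2}{3N}
\left\{\frac{(N+2)\,\Gamma(\frac{N+1}2)}{2\sqrt\pi}\right\}^{2/N}J(c_*)^2,
\label{SN}\\
C_N&=n_N\,\frac{(N+2)^2}{2\pi N^{3/2}}
\left(\frac{J(c_*)^3}{J''(c_*)}\right)^{1/2}.\label{CN}
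\end{align}
For $N>6$, $n_N=2$ and $c_*$ is the unique positive critical point of the
integral (\ref{J}). For $N<6$, $n_N=1$ and $c_*=0$, so that
\begin{equation}\label{Cclosed}
C_N=\frac2\pi\left(\frac{(N+2)\,B(\frac1N,\frac12)^3}
{N(6-N)\,B(\frac3N,\frac12)}\right)^{1/2}\qquad(1<N<6).
\end{equation}
In particular $C_2=2$ and $\cS_2=\pi^2/6$, which reproduces the first term of
(\ref{phi2}). The constant $\cS_N^0$ of \cite{MZ} is (\ref{SN}) with $J(0)$ in
place of $J(c_*)$. It is strictly too large for every $N>6$.

\section{The scaling function near $N=6$}

The amplitude (\ref{Cclosed}) diverges at $N=6$, where a second zero mode
appears. We treat it by using $c$ as a collective coordinate. In this section
$X$, $\rho$, $Q$, $K$ and $H_1$ keep their values at $N=6$, while $X^c$, $J$ and
$\Lambda(c)$ refer to a variable $N$ close to $6$. We write $Y$ for
$\partial X^c/\partial c$ at $(N,c)=(6,0)$.

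Let $J_0$ and $J_4$ be the values of $J(0)$ and $J^{(4)}(0)$ at $N=6$. From
(\ref{taylor}),
\begin{equation}\label{J6}
J_0=\tfrac14B(\tfrac16,\tfrac12),\qquad J_0J_4=\frac{5\sqrt3\,\pi}{108},\qquad
J''(0)\sim\frac{\pi(6-N)}{72}.
\end{equation}
Since $J_4>0$, the unique $c_*$ of (\ref{unique}) tends to zero as
$N\downarrow6$. Two further points must be settled before we integrate.

Firstly, $Y$ spans the null space of $1-K$ on $H_1$. There is no odd null
vector, by (\ref{Do}). An even one satisfies $\cM v=\mathrm{const}$ with
$\dot v(0)=\dot v(\ell)=0$, so it is a combination of $U_E$ and $U_c$. At
$(N,c)=(6,0)$ we have $A_{EE}\ne0$ and $A_{Ec}=A_{cc}=0$. By (\ref{ends}), the
null vectors are then exactly the multiples of $U_c$. Moreover $Y$ is a non-zero
multiple of $U_c$, because $\ell$, $\mu$ and the normalisation of $X^c$ are
stationary in $c$ at this point.

Secondly, $X^c$ almost solves the Euler--Lagrange equation. By (\ref{virial}),
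\[
\overline{|U-\mu|^N}=\overline{|U|^N}-c\mu+O(\mu^2)
=\frac{2-(N-1)c\mu}{N+2}+O(\mu^2).
\]
The quotient (\ref{var}) for $X^c$ is $4J^2$ divided by
$\overline{\dot U^2}\;\big(\overline{|U-\mu|^N}\big)^{2/N}$, and the terms linear
in $c\mu$ cancel in this product. Also, replacing $U$ by $U-\mu$ in the second
equation (\ref{ode}) makes an error $O(\mu)$. So the derivative of
$\|\cdot\|_N^2$ at $X^c$ is a multiple of $(X^c,\cdot)$ up to $O(\mu)$, and
homogeneity fixes the multiple. As $\mu=2J'/\ell$, we have
\begin{equation}\label{almost}
\begin{split}
\Lambda(c)\|X^c\|_N^2&=1+O(J'^2),\\
\Lambda(c)\,\frac d{dh}\|X^c+hv\|_N^2\Big|_{h=0}&=2(X^c,v)+O(|J'|\,\|v\|).
\end{split}
\end{equation}
To control these errors, let $M$ be the maximum of $|J''|$ on $[-2|c|,2|c|]$,
and put $h=J'(c)/M$. Then $|h|\le|c|$, and
$J(c_*)\le J(c-h)\le J(c)-J'(c)^2/2M$. Since $M\to0$ as $(N,c)\to(6,0)$,
\begin{equation}\label{gl}
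J'(c)^2=o(1)\,d(c),\qquad d(c)\equiv\Lambda(c)-\Lambda_N\ge0 .
\end{equation}

We return to (\ref{gauge}). The paths outside the ball
$\|\chi^0/r-\Lambda_6^{1/2}X\|<\delta$ are exponentially negligible, uniformly
for $N$ close enough to $6$. Indeed $\|u\|_N\le\|u\|_{N_1}$ for $N\le N_1$. By
compactness, the gap found in section 4 for $N=6$ persists on the larger set
$\|u\|_{N_1}\ge1$ if $N_1-6$ is small. Finally $\Lambda_N\to\Lambda_6$.

Let $\Pi$ be the orthogonal projection on the plane of $X$ and $Y$. For small
$c$ and $N-6$, the map $(s,c)\mapsto s\,\Pi X^c$, $s>0$, gives coordinates on a
sector about the ray through $X$. Its Jacobian is $sj$, where
$j\to(Y,Y)^{1/2}$ as $(N,c)\to(6,0)$. In the ball we can therefore write,
uniquely,
\[
\chi^0=sX^c+\eta,\qquad\Pi\eta=0 .
\]
If $|N-6|<\delta$, then $s=\Lambda_6^{1/2}r(1+O(\delta))$, $c=O(\delta)$ and
$\|\eta\|=O(\delta r)$. By the Cameron--Martin formula, the law of $\chi^0$ in
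these coordinates is
\begin{equation}\label{measure}
\frac{sj}{2\pi}\,e^{-\xi/2}\,ds\,dc\,\Prob_0(d\eta),\qquad
\xi=s^2+2s(X^c,\eta),
\end{equation}
where $\Prob_0$ is the law of $(1-\Pi)\chi^0$. This law does not depend on $N$.
By our first point, $e^{Q(\eta)/2}$ has a finite moment of some order above one
under $\Prob_0$.

The second derivative of $\|u\|_N^2$ is continuous in $(N,u)$ near $(6,X)$.
Given $\epsilon>0$, Taylor's theorem together with (\ref{almost}) and (\ref{gl})
therefore shows that, for small $\delta$,
\begin{equation}\label{event}
\big|\Lambda(c)\|\chi^0\|_N^2-\xi-Q(\eta)\big|
\le\epsilon\big(r^2d(c)+\|\eta\|^2\big)
\end{equation}
in the ball. There we also have $s\,ds=\frac12(1+O(\delta))\,d\xi$ and
$(\phi,\chi^0)=\rho\Lambda_6^{1/2}r(1+O(\delta))$. By (\ref{event}), the event
$\|\chi^0\|_N>r$ lies between the two events
\[
\xi>\Lambda_Nr^2+(1\pm\epsilon)r^2d(c)-Q(\eta)\pm\epsilon\|\eta\|^2 .
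\]
We integrate over $\xi$ and then over $\eta$, as in section 4. For the lower
bound we keep only $\|\eta\|\le R$, $|c|\le\delta'$, and $\xi$ within $r$ of its
threshold. These paths lie in the ball if $\delta'$ and $|N-6|$ are small
compared with $\delta$, and $r$ is large. What remains is an integral over $c$,
\[
I_\beta=r\int_{-1}^1e^{-\beta r^2d(c)/2}\,dc .
\]
The range may be taken as $[-1,1]$, since the part with $|c|>\delta'$ is
exponentially small for $N$ near $6$, while $d(c_*)=0$ keeps $I_\beta$ bounded
away from zero.

The outcome is as follows. For each $\epsilon>0$ there are a neighbourhood of
$N=6$ and an $r_0$ such that, in this neighbourhood and for $r>r_0$,
\begin{equation}\label{sandwich}
(1-\epsilon)\,\Omega\,I_{1+\epsilon}\le e^{\Lambda_Nr^2/2}\,(1-F(r))
\le(1+\epsilon)\,\Omega\,I_{1-\epsilon}.
\end{equation}
Here $\Omega=\rho\,[\Lambda_6(Y,Y)/2\pi]^{1/2}\int e^{Q/2}d\Prob_0$ is
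independent of $N$, $r$ and $\epsilon$.

No new determinant is needed to find $\Omega$. Fix $N<6$ in the neighbourhood
and let $r\to\infty$. The middle term of (\ref{sandwich}) tends to (\ref{CN}),
and $I_\beta\to[2\pi J(0)/\beta\Lambda_NJ''(0)]^{1/2}$. The factors $J''(0)$
cancel. Letting $N\uparrow6$ and then $\epsilon\to0$, we get
\begin{equation}
\Omega=\frac{64\,J_0\,\Lambda_6^{1/2}}{(12\pi)^{3/2}} .
\end{equation}

Finally, introduce the variables
\begin{equation}\label{theta}
z=\tfrac12\Lambda(0)r^2=\cS_N^0x^{2/N},\qquad
\theta=(N-6)\Big(\frac{\pi z}{20\sqrt3}\Big)^{1/2},
\end{equation}
and let $x\to\infty$, $N\to6$ with $\theta$ bounded. Substituting
$c=(12J_0/J_4z)^{1/4}y$ and using (\ref{J6}), we find
\[
\tfrac12\Lambda(c)r^2=z-\theta y^2+y^4+o(1).
\]
Dominated convergence applies to $I_\beta$, since
$\Lambda(c)-\Lambda(0)\ge C^{-1}c^4-C|N-6|c^2$ on $[-1,1]$ for some constant
$C$. Thus (\ref{sandwich}) gives
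$1-F\sim\cA z^{1/4}e^{-z}\int e^{\theta y^2-y^4}dy$, where
\begin{equation}
\cA=\Big(\frac83\Big)^{1/2}\Big(\frac{B(\frac16,\frac12)}{\pi}\Big)^{3/2}
\big(5\sqrt3\,\pi\big)^{-1/4}.
\end{equation}
The proof of (\ref{diff}) still applies, because shifting $r$ by $\delta/r$
changes $\theta$ by $o(1)$. We conclude that, uniformly for bounded $\theta$,
\begin{equation}\label{cross}
\boxed{\ \Phi_N(x)\sim\frac{\cA}{3x}\,z^{5/4}e^{-z}
\int_{-\infty}^{\infty}e^{\theta y^2-y^4}\,dy\qquad(x\to\infty).\ }
\end{equation}
At the transition itself $\theta=0$, and
\begin{equation}\label{six}
\boxed{\ \Phi_6(x)\sim\tfrac16\,\Gamma(\tfrac14)\,\cA\,\cS_6^{5/4}\,x^{-7/12}
\exp\big(-\cS_6x^{1/3}\big)\qquad(x\to\infty).\ }
\end{equation}
This exceeds the prediction (\ref{MZlarge}) by a factor of order $x^{1/12}$.

\section{The scaling function for small $x$}

As in \cite{MZ}, we start from
$G(\lambda)=\langle\exp(-\lambda\|\chi\|_N^N)\rangle$ and relate it to the ground
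state of
\[
\cH=-\frac12\frac{d^2}{dy^2}+|y|^N .
\]
In \cite{MZ} the constraint and the inverse transform are handled by formal
complex integrals. We replace each of them by an application of (\ref{llt}).

The operator $\cH$ has simple eigenvalues $E_0<E_1<\cdots$. Since $N>1$, a real
linear term $hy$ is an analytic perturbation \cite{RS}. The lowest eigenvalue of
$\cH+hy$ is even in $h$, and equals $\cE-\cE'h^2+O(h^4)$, where
\begin{equation}\label{EE}
\cE=E_0,\qquad\cE'=\sum_{n\ge1}\frac{|\langle n|y|0\rangle|^2}{E_n-E_0}>0 .
\end{equation}

Put $\gamma=2/(N+2)$ and $L=\lambda^\gamma$. Let $\psi$ be the Brownian path of
period $L$ and zero mean, and define
\[
Z_L(m)=\Big\langle\exp\Big(-\int_0^L|\psi_t+m|^N\,dt\Big)\Big\rangle .
\]
By scaling, $Z_L(0)=G(\lambda)$. The exponent is jointly concave in $(\psi,m)$.
So $Z_L$ is log-concave, by Pr\'ekopa's theorem on marginals \cite{Pre} applied
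to finite Fourier truncations of $\psi$. In the Feynman--Kac formula for the
trace, we use the mean height $m$ in place of the starting point. This gives
\begin{equation}\label{trace}
\mathrm{Tr}\,e^{-L(\cH+hy)}=\frac1{\sqrt{2\pi L}}\int Z_L(m)\,e^{-hLm}\,dm .
\end{equation}

Take $h=\theta/\sqrt L$, with $\theta$ fixed and $L\to\infty$. The excited states
contribute at most $e^{-(L-1)E_1(h)}\,\mathrm{Tr}\,e^{-(\cH+hy)}$, where the
first excited level $E_1(h)$ tends to $E_1>\cE$ and the last trace stays
bounded. Hence (\ref{trace}) is asymptotic to $\exp(-\cE L+\cE'\theta^2)$. The
log-concave functions
\[
f_L(y)=\frac{e^{\cE L}}{\sqrt{2\pi}\,L}\,Z_L\big(y/\sqrt L\big)
\]
therefore satisfy (\ref{llt}) with $\sigma^2=2\cE'$, and we obtain
\begin{equation}\label{G}
G(\lambda)\sim\frac{\lambda^\gamma}{\sqrt{2\cE'}}\,
\exp(-\cE\lambda^\gamma)\qquad(\lambda\to\infty).
\end{equation}

To invert the transform, let $W(w)=F(w^{1/N})$ for $w>0$, and $W=0$ otherwise.
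This function is log-concave, since $\ln F$ is concave and increasing and
$w^{1/N}$ is concave. Its Laplace transform is $G(\lambda)/\lambda$. For small
$w=m_Nx$, define $\lambda$, $z$ and $v$ by
\[
w=\gamma\cE\lambda^{\gamma-1},\qquad z=(1-\gamma)\cE\lambda^\gamma,\qquad
\lambda v=\sqrt{\gamma z},
\]
and consider the log-concave density
\[
f(y)=\frac{\lambda v}{G(\lambda)}\,e^{-\lambda(w+vy)}\,W(w+vy).
\]
Put $\lambda'=\lambda+\theta/v=\lambda(1+O(z^{-1/2}))$. Expanding the exponent
of (\ref{G}) to second order, we find
\[
\int e^{-\theta y}f(y)\,dy
=e^{\theta w/v}\,\frac{\lambda\,G(\lambda')}{\lambda'\,G(\lambda)}
\to e^{\theta^2/2}\qquad(w\to0).
\]
By (\ref{llt}), $f(0)\to(2\pi)^{-1/2}$. In other words
\[
W(w)\sim\frac{e^{\lambda w}G(\lambda)}{\sqrt{2\pi\gamma z}}
\sim\frac{(N+2)^{3/2}}{N\cE\sqrt{8\pi\cE'}}\,z^{1/2}e^{-z}.
\]
Eliminating $\lambda$ gives $z=\cK_Nx^{-2/N}$, with
\begin{equation}\label{KN}
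\cK_N=\frac{N\cE}{N+2}\left(\frac{2\cE}{(N+2)\,m_N}\right)^{2/N}.
\end{equation}
A last use of (\ref{diff}) yields, for every $N>1$,
\begin{equation}\label{small}
\boxed{\ \Phi_N(x)\sim\frac{[(N+2)\cK_N]^{3/2}}{N^2\,\cE\sqrt{2\pi\cE'}}\;
x^{-(N+3)/N}\exp\big(-\cK_Nx^{-2/N}\big)\qquad(x\to0).\ }
\end{equation}
This proves (\ref{MZsmall}) and identifies its $O(1)$ term. For $N=2$ we have
$\cE=1/\sqrt2$ and $\cE'=1/4$. Then (\ref{small}) becomes
$3\sqrt{6/\pi}\,x^{-5/2}e^{-3/(2x)}$, which is also what Poisson summation of
(\ref{phi2}) gives.

\section{Conclusions}

We have found both tails of the density of the $N$-th absolute central moment,
with their amplitudes, for all $N>1$. The results are (\ref{large}),
(\ref{cross}), (\ref{six}) and (\ref{small}). We end with some comments.

Firstly, the transition at $N=6$ has the form of a Landau theory in which the
order of the moment is the control parameter and $c$ is the order parameter.
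From (\ref{J6}), as $N\downarrow6$,
\[
\frac{\cS_N}{\cS_N^0}=1-\frac{\pi}{80\sqrt3}\,(N-6)^2+O\big((N-6)^3\big).
\]
Above the transition, a surface with a large moment has either a high peak or a
deep valley, each with probability one half. The effect is substantial at large
$N$. There $\Lambda(0)\to16$, whereas $\Lambda_N$ tends to the inverse variance
of $\chi_\tau$, which is $12$. Hence $\cS_N/\cS_N^0\to3/4$.

Secondly, (\ref{unique}) and (\ref{De}) have a meaning apart from probability.
Throughout the asymmetric range $N>6$, the extremal of the inequality
$\Lambda_N\|u\|_N^2\le\int\dot u^2$, for periodic $u$ of zero mean, is unique up
to translations and real multiples. Its second variation vanishes only along
those two directions.

Finally, all our limits are taken at fixed $N$, or with $N\to6$. They do not
cover moments whose order grows with $x$. Nor have we treated $N\le1$, where the
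expansion (\ref{Q}) must be modified and, for $N<1$, the convexity used in
sections 2 and 6 is lost.

\begin{thebibliography}{99}

\bibitem{FORWZ} G. Foltin, K. Oerding, Z. R\'acz, R. L. Workman and
R. K. P. Zia, Phys. Rev. E {\bf 50} (1994) R639.

\bibitem{Wat} G. S. Watson, Biometrika {\bf 48} (1961) 109.

\bibitem{MZ} A. J. McKane and R. K. P. Zia, {\it Distributions of absolute
central moments for random walk surfaces}, arXiv preprint (September 1995).

\bibitem{DGS} B. Dacorogna, W. Gangbo and N. Sub\'{\i}a, Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire {\bf 9} (1992) 29.

\bibitem{BKN} A. P. Buslaev, V. A. Kondrat'ev and A. I. Nazarov, Math. Notes
{\bf 64} (1998) 719.

\bibitem{Naz} A. I. Nazarov, J. Math. Sci. {\bf 112} (2002) 4029.

\bibitem{GGR} M. Ghisi, M. Gobbino and G. Rovellini, {\it Symmetry-breaking in a
generalized Wirtinger inequality}, arXiv:1705.00427, sections 2 and 3 (with
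$p=r=2$, $q=N$).

\bibitem{NS} A. I. Nazarov and A. P. Shcheglova, {\it Steklov-type 1D
inequalities (a survey)}, arXiv:2101.10752.

\bibitem{Fat} V. R. Fatalov, {\it On the Laplace method for Gaussian measures in
a Banach space}, Teor. Veroyatnost. i Primenen. {\bf 58} (2013) 325.

\bibitem{BM} A. A. Borovkov and A. A. Mogul'skii, Siberian Adv. Math. {\bf 1}
(1991) 39.

\bibitem{Fat2} V. R. Fatalov, Izv. Math. {\bf 74} (2010) 189.

\bibitem{Bog} V. I. Bogachev, {\it Gaussian Measures} (American Mathematical
Society, 1998).

\bibitem{CS} M. Cule and R. Samworth, Electron. J. Stat. {\bf 4} (2010) 254.

\bibitem{Yam} M. Yamazato, Ann. Probab. {\bf 6} (1978) 523.

\bibitem{Ibr} I. A. Ibragimov, Theory Probab. Appl. {\bf 1} (1956) 255.

\bibitem{PF} V. I. Piterbarg and V. R. Fatalov, Russian Math. Surveys {\bf 50}
(1995) 1151.

\bibitem{GY} I. M. Gel'fand and A. M. Yaglom, J. Math. Phys. {\bf 1} (1960) 48.

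\bibitem{KM} K. Kirsten and A. J. McKane, Ann. Phys. {\bf 308} (2003) 502.

\bibitem{BJ} J. C. Bronski and M. A. Johnson, Arch. Ration. Mech. Anal.
{\bf 197} (2010) 357.

\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics
IV} (Academic Press, 1978), chapter XII.

\bibitem{Pre} A. Pr\'ekopa, Acta Sci. Math. (Szeged) {\bf 34} (1973) 335.

\end{thebibliography}

\end{document}
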